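\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\mean}[1]{\left\langle#1\right\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\varphi}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Follow-the-Leader models with lane changes]{The continuum limit of Follow-the-Leader models with lane changes}
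\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider individual vehicles on a road with several lanes. Inside a lane they obey the first order Follow-the-Leader model. They change lane at random times, provided that the two lanes move at different speeds and that the gap in the target lane is acceptable.

We prove that, as the vehicle length $\ell$ tends to zero, the densities converge strongly in $L^1$ to the entropy solution of a weakly coupled system of Lighthill--Whitham--Richards balance laws, whose source term we compute explicitly. The velocity functions may be any strictly decreasing Lipschitz functions, and vacuum and jams are allowed. For smooth velocities with negative derivative, the expected error is at most of order $\ell^{1/8}$.

In particular, we obtain a microscopic derivation of the multilane model of Holden and Risebro, and we determine how its source term changes when drivers keep a safe distance.
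\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Traffic in a single lane has two classical descriptions. The Lighthill--Whitham--Richards (LWR) model \cite{LW,Richards} is the conservation law
\begin{equation}\label{eq:lwr}
  u_t+(uv(u))_x=0
\end{equation}
for the density $u$. The Follow-the-Leader (FtL) model is the system
\begin{equation}\label{eq:ftl}
  \dot x_k=v\Bigl(\frac{\ell}{x_{k+1}-x_k}\Bigr)
\end{equation}
for the positions of vehicles of length $\ell$. As $\ell\to0$, solutions of \eqref{eq:ftl} converge to the entropy solution of \eqref{eq:lwr}, see \cite{DFR,HRnum,HRshort}. This theorem is the basic justification of the LWR model in terms of what drivers do.

For a road with $N$ lanes, Holden and Risebro \cite{HR} proposed the system
\begin{equation}\label{eq:system}
  \partial_tu_i+\partial_x\bigl(u_iv_i(u_i)\bigr)
  =\sum_{j\ne i}\bigl(S_{ji}(u_j,u_i)-S_{ij}(u_i,u_j)\bigr),\qquad i=1,\dots,N,
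\end{equation}
with the flow from lane $i$ to an adjacent lane $j$ given by
\begin{equation}\label{eq:HRsource}
  S_{ij}(u_i,u_j)=Ku_i\bigl(v_j(u_j)-v_i(u_i)\bigr)^+ .
\end{equation}
This source is postulated at the level of densities, as is usual in multilane modeling. One would like to know whether \eqref{eq:system} really describes a large number of vehicles that follow their leaders and change lane, and which source belongs to a given behavior of the drivers.

In this paper we answer both questions for lane changing by gap acceptance. The vehicles in lane $i$ obey \eqref{eq:ftl} with $v=v_i$. A vehicle moves to lane $j$ at the rate $\Lambda_{ij}$, provided that the nearest vehicles in lane $j$ are more than $P_{ij}\ell$ ahead of it and more than $Q_{ij}\ell$ behind it. The quantities $\Lambda_{ij}$, $P_{ij}$ and $Q_{ij}$ depend on the vehicle's own headway and on the length of the gap beside it, and $\Lambda_{ij}$ vanishes when the speeds are equal. No averaging over several vehicles is built into the model. We show that the microscopic densities $\rho_i$ converge to the entropy solution of \eqref{eq:system} with
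\begin{equation}\label{eq:source}
  S_{ij}(a,b)=a\,\Lambda_{ij}(a,b)\,\bigl(1-(P_{ij}(a,b)+Q_{ij}(a,b))\,b\bigr)^+ .
\end{equation}
If $v_i\in C^2$, $v_i'<0$, and the initial data have bounded variation and compact support, then
\begin{equation*}
  \sup_{0\le t\le T}\Ex\sum_{i=1}^N\norm{\rho_i(t)-u_i(t)}_{L^1(\R)}\le C\ell^{1/8},
\end{equation*}
see Theorem~\ref{thm:main} and Corollary~\ref{cor:rate}. We do not claim that the exponent is optimal. Drivers who accept every gap produce \eqref{eq:HRsource}. Drivers who insist on one vehicle length on either side produce \eqref{eq:HRsource} multiplied by $(1-2u_j)^+$.

The single lane proofs do not extend to this setting, for three reasons. First, each lane change alters the local density by an amount of order one, and there are of order $1/\ell$ lane changes. Thus the usual bound on the total variation is not available. Second, whether a gap is accepted depends on the relative position of the vehicles in two lanes, which the densities do not record. Third, a lane change produces the wrong amount of entropy. If a vehicle leaves a lane of constant density $u$, then $\int\rho^2\,dx$ changes by $-\frac32u\ell$, whereas the entropy inequality for \eqref{eq:system} calls for $-2u\ell$. The discrepancy is as large as the source itself.

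We deal with the first point by a dissipation estimate, like the weak $BV$ estimates for finite volume schemes \cite{EGH}, and with the second by a corrector, in the spirit of \cite{Evans}. The main new tool concerns the third point. We replace the Kru\v{z}kov entropy $\int(\rho-c)^+dx$ by
\begin{equation*}
  \max_A\Bigl(\ell\cdot\#\{\text{vehicles in }A\}-c\abs{A}
  -10\ell\cdot\#\{\text{endpoints of }A\}\Bigr),
\end{equation*}
where $A$ runs through finite unions of intervals. Functionals of this type are known as truncated variations \cite{Loch} and from image denoising \cite{ROF,CE}. We show that this one is dissipated by the FtL dynamics, and that it reacts to a lane change exactly as the macroscopic source requires. Kuznetsov's method \cite{Kuz} then gives the error estimate.

Gap acceptance is a standard ingredient of microscopic simulation, see \cite{Gipps}. The work closest to ours is that of Piu, Herty and Puppo \cite{PHP}, who pass from an FtL model with lane changes to balance laws by a Taylor expansion and closure assumptions; see \cite{PVP} for second order models. The factor $1-2u_j$ occurs in \cite{PHP} as a modeling choice, and we treat the lane changing criteria of that paper in Corollary~\ref{cor:PHP}. Rigorous limits are known for other kinds of particle systems. Mean-field models lead to Vlasov-type equations with sources \cite{GPV}. Multilane exclusion processes with fast lane changes lead to a scalar conservation law \cite{ABBS}; the proof uses coupling and explicit invariant measures, which we do not have. A source can also be approximated by letting the masses of the particles vary \cite{RS}. See \cite{ACC,CGM,DF} for recent results on FtL limits without lane changes. To our knowledge, no convergence theorem has been available for FtL models in which vehicles change lane.

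In Section~\ref{sec:model} we define the model and estimate the variation of the densities. Section~\ref{sec:average} contains the averaging that yields \eqref{eq:source}, and Section~\ref{sec:entropy} the truncated entropies. In Section~\ref{sec:limit} we prove convergence, and show by examples that the two structural assumptions cannot be dropped.

\section{A microscopic model for multilane traffic}\label{sec:model}

We fix the number of lanes $N$ and make the following assumption.

\begin{assumption}\label{ass:main}
Each $v_i\colon[0,1]\to[0,\infty)$ is Lipschitz continuous and strictly decreasing, with $v_i(1)=0$. For $i\ne j$, the functions $\Lambda_{ij},P_{ij},Q_{ij}\colon[0,1]^2\to[0,\infty)$ are Lipschitz continuous, $\Lambda_{ij}(a,1)=0$, and for some constant $L$,
\begin{equation}\label{eq:incentive}
  \Lambda_{ij}(a,b)\le L\abs{v_j(b)-v_i(a)}.
\end{equation}
\end{assumption}

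We set $v_i(u)=0$ for $u>1$, and $f_i(u)=uv_i(u)$. On an ordinary road, $\Lambda_{ij}=0$ unless $\abs{i-j}=1$.

Let $x_1<\dots<x_n$ be the positions of the vehicles in lane $i$, where $n\ge0$ depends on the lane and on time. They divide the lane into \emph{gaps}, namely the intervals $[x_k,x_{k+1})$ and the unbounded intervals behind and ahead of all vehicles. Define
\begin{equation*}
  \mu_i=\ell\sum_{k=1}^n\delta_{x_k},\qquad
  \rho_i=\sum_{k=1}^{n-1}\frac{\ell}{x_{k+1}-x_k}\mathbf 1_{[x_k,x_{k+1})},\qquad
  r_i=\min\{\rho_i,1\}.
\end{equation*}
For a vehicle at $x$ in lane $i$, and for $j\ne i$, let $\ell p$ be the distance to the nearest vehicle of lane $j$ in $(x,\infty)$, and $\ell q$ the distance to the nearest one in $(-\infty,x]$. The distance is infinite if there is no such vehicle. Thus $\rho_j(x)=1/(p+q)$.

\begin{definition}\label{def:process}
In the multilane FtL model, a vehicle at $x$ in lane $i$ moves with speed $v_i(\rho_i(x))$. It jumps to the position $x$ in lane $j$ at the rate
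\begin{equation}\label{eq:rate}
  \lambda_{ij}(x)=\Lambda_{ij}(a,b)\,\ind{p>P_{ij}(a,b),\ q>Q_{ij}(a,b)},
  \qquad a=r_i(x),\ b=r_j(x).
\end{equation}
\end{definition}

A gap of length at most $\ell$ cannot shrink, since the vehicle at its rear end stands still. No vehicle jumps onto another one, and the rates are bounded. Hence Definition~\ref{def:process} gives a piecewise deterministic Markov process \cite{Davis} for all times. If $P_{ij},Q_{ij}\ge1$ and $\rho_i\le1$ initially, then $\rho_i\le1$ at all times. Otherwise a lane change can create a gap shorter than $\ell$, and the vehicle behind it waits until the gap has opened.

Let $Z$ be a bounded function of time and of the configuration, Lipschitz continuous along the motion between lane changes. We write $\dot Z$ for its derivative along this motion, and $\Delta_{ij}Z(x)$ for its increment when the vehicle at $x$ jumps from lane $i$ to lane $j$. Dynkin's formula reads
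\begin{equation}\label{eq:dynkin}
  \Ex Z(\tau)-Z(0)=\Ex\int_0^\tau\Bigl(\dot Z+\frac1\ell\sum_{i\ne j}\int\lambda_{ij}\,\Delta_{ij}Z\,d\mu_i\Bigr)dt .
\end{equation}

We turn to the macroscopic system. Let $S_{ij}$ be given by \eqref{eq:source}, and denote the right-hand side of \eqref{eq:system} by $\cS_i(u)$. For vector valued functions, $\norm{\cdot}$ is the sum of the $L^1(\R)$ norms of the components, and similarly for $\abs{\cdot}_{BV}$.

\begin{definition}\label{def:entropy}
A function $u\in C([0,T];L^1(\R;[0,1]^N))$ is an entropy solution of \eqref{eq:system} if
\begin{equation*}
  \partial_t\eta(u_i)+\partial_x\tilde\psi(u_i)\le\eta'(u_i)\cS_i(u)
\end{equation*}
in the sense of distributions, for each $i$ and each convex $\eta\in C^1$, where $\tilde\psi'=\eta'f_i'$.
\end{definition}

The source $\cS$ is Lipschitz continuous and $\cS(0)=0$. By the theory of weakly coupled systems, see \cite{HKR} and \cite[Theorem~3.13]{HKLR}, there is a unique entropy solution for each $u_0\in L^1(\R;[0,1]^N)$, and two solutions satisfy
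\begin{equation}\label{eq:stability}
  \norm{u(t)-\bar u(t)}\le C\norm{u_0-\bar u_0},\qquad 0\le t\le T,
\end{equation}
with $C$ independent of the data. To see that the solution stays in $[0,1]^N$, extend $\cS$ by projecting its argument onto this cube. Then $\cS_i\ge0$ for $u_i\le0$ and $\cS_i\le0$ for $u_i\ge1$, and the entropies $u^-$ and $(u-1)^+$ give the claim. The total mass $\sum_i\int u_i\,dx$ is conserved. If $u_0\in BV$, then \eqref{eq:stability} and the equation give
\begin{equation}\label{eq:modulus}
  \norm{u(s,\cdot+\xi)-u(t,\cdot)}\le C(\abs{\xi}+\abs{s-t}),\qquad s,t\in[0,T].
\end{equation}

We use the following conventions. We fix $T,M>0$, let $0<\ell\le1$, and assume that
\begin{equation}\label{eq:initial}
  \text{initially there are at most $M/\ell$ vehicles, all of them in $[-M,M]$.}
\end{equation}
Up to time $T$ they stay in $J=[-M,M+T\max_iv_i(0)]$. The letter $C$ denotes constants that may depend on $N$, $T$, $M$, the functions in Assumption~\ref{ass:main} and $\abs{u_0}_{BV}+\norm{u_0}$, but not on $\ell$ or on the initial positions. The basic small parameter is
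\begin{equation*}
  \sigma=\max_i\sup\bigl\{\abs{a-b}\,:\,a,b\in[0,1],\ \abs{v_i(a)-v_i(b)}\le\sqrt\ell\,\bigr\}.
\end{equation*}
We have $\sigma\to0$ as $\ell\to0$, and $\sqrt\ell\le C\sigma$. If the $v_i'$ are bounded away from zero, then $\sigma\le C\sqrt\ell$. Subdividing the interval between $a$ and $b$ shows that
\begin{equation}\label{eq:sigma}
  \abs{a-b}\le\sigma\bigl(1+\ell^{-1/2}\abs{v_i(a)-v_i(b)}\bigr),\qquad a,b\in[0,1].
\end{equation}
We shall need four more parameters, which satisfy
\begin{equation}\label{eq:parameters}
  \sigma^{1/3}\le\alpha\le\eps\le\sigma^{1/6},\qquad \delta=\sqrt\sigma,\qquad R=100\,\ell/\delta .
\end{equation}
We take $\ell$ so small that $\alpha<1/4$, $10\ell<\alpha\eps$ and $2R\le\eps$.

We record three elementary facts. Call a vehicle in lane $i$ \emph{crowded} if $\rho_i>2$ at its position. The gap ahead of it contributes more than $\ell/2$ to the integral of $(\rho_i-1)^+$, so
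\begin{equation}\label{eq:crowded}
  \ell\cdot\#\{\text{crowded vehicles}\}\le2\,\Xi,\qquad \Xi(t):=\sum_i\int(\rho_i-1)^+dx .
\end{equation}
Next, in any lane,
\begin{equation}\label{eq:count}
  \text{an interval of length $d\ell$ contains at most $3d+1$ vehicles with $\rho_i\le3$.}
\end{equation}
Finally, $\mu_i-\rho_i\,dx$ is the derivative of a function with values in $[0,\ell]$. Hence, for a positive $\test\in C^1$ and an open or closed interval $I$ with endpoints $x'\le x''$,
\begin{equation}\label{eq:quadrature}
  \Bigl|\int_I\test\,(d\mu_i-\rho_i\,dx)\Bigr|\le\ell\Bigl(\test(x')+\test(x'')+\int_I\abs{\test_x}dx\Bigr).
\end{equation}

The trivial bound on $\abs{r}_{BV}$ is $C/\ell$. The next lemma improves on it, and thereby shows that neighboring gaps typically have almost the same density.

\begin{lemma}\label{lem:variation}
Set $\cV(t)=\ell\abs{r(t)}_{BV}$. Then
\begin{equation}\label{eq:weakBV}
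  \Ex\int_0^T\cV\,dt\le C\sigma .
\end{equation}
Moreover, $\Ex\cV(t)\le C\sqrt\sigma$ for $\sqrt\sigma\le t\le T$, and $\Ex\cV(t)\le\cV(0)+Ct$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Consider one lane and drop its index. Let $g_k=(x_{k+1}-x_k)/\ell$, let $a_k=r(x_k)$ and $a_0=0$, and put $w_k=v(a_k)-v(0)$. Then $w_0=w_n=0$ and $\ell\dot g_k=w_{k+1}-w_k$. The function
\begin{equation*}
  \Phi(g)=\int_0^g\bigl(v(1/\xi)-v(0)\bigr)d\xi
\end{equation*}
is convex and nonincreasing, and $-v(0)g\le\Phi(g)\le0$. Thus $H=\ell\sum_{k=1}^{n-1}\Phi(g_k)$ satisfies $\abs H\le v(0)\abs J$ and
\begin{equation*}
  \dot H=\sum_{k=1}^{n-1}w_k(w_{k+1}-w_k)=-\frac12\sum_{k=0}^{n-1}(w_{k+1}-w_k)^2 .
\end{equation*}
An entering vehicle does not increase $H$, because $\Phi\le0$ and $\Phi(g)+\Phi(g')\le\Phi(g+g')$. A leaving vehicle increases $H$ by at most $v(0)$ times the length of an adjacent bounded gap, since $\Phi$ is nonincreasing. These lengths add up to at most $2\abs J$. So \eqref{eq:dynkin} gives $\Ex\int_0^T\sum_k(w_{k+1}-w_k)^2dt\le C$. By \eqref{eq:sigma},
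\begin{equation*}
  \ell\abs{r}_{BV}=\ell\sum_{k=0}^{n-1}\abs{a_{k+1}-a_k}
  \le\sigma\Bigl(\frac32\ell n+\frac12\sum_{k=0}^{n-1}(w_{k+1}-w_k)^2\Bigr),
\end{equation*}
and \eqref{eq:weakBV} follows.

Between lane changes, $\dot a_k$ is for almost all $t$ a nonnegative multiple of $a_{k+1}-a_k$, and $\dot a_0=\dot a_n=0$. Therefore
\begin{equation*}
  \frac{d}{dt}\sum_{k=0}^{n-1}\abs{a_{k+1}-a_k}\le\sum_{k=0}^{n-1}\bigl(\abs{\dot a_{k+1}}-\abs{\dot a_k}\bigr)=0 .
\end{equation*}
A lane change increases $\cV$ by at most $C\ell$, and the total rate of lane changes is at most $C/\ell$. Hence $\Ex\cV(t)\le\Ex\cV(s)+C(t-s)$ for $s\le t$. Take $s=0$, or average over $s\in[t-\sqrt\sigma,t]$ and use \eqref{eq:weakBV}.
\end{proof}

\subsection{An example}\label{subsec:example}
For adjacent lanes, let $\Lambda_{ij}(a,b)=K(v_j(b)-v_i(a))^+$. If $P_{ij}=Q_{ij}=0$, then \eqref{eq:source} is the source \eqref{eq:HRsource} of \cite{HR}. If $P_{ij}=Q_{ij}=1$, then vehicles never overlap, and
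\begin{equation}\label{eq:safe}
  S_{ij}(u_i,u_j)=Ku_i\bigl(v_j(u_j)-v_i(u_i)\bigr)^+(1-2u_j)^+ .
\end{equation}
More generally, \eqref{eq:source} vanishes for $b\ge1/2$ whenever $P_{ij},Q_{ij}\ge1$. In dense traffic, \eqref{eq:HRsource} thus describes drivers who are willing to accept, for a moment, less than the jam spacing.

\section{Averaging over the gaps}\label{sec:average}

When two lanes move at different speeds, a vehicle in one of them slides along the gaps of the other. It then spends the fraction $(1-(P+Q)b)^+$ of its time in acceptable positions. When the speeds are nearly equal this argument fails, but then lane changes are rare by \eqref{eq:incentive}. The following lemma makes this precise.

\begin{lemma}\label{lem:average}
Let $i\ne j$. Let $G(t,x,a,b)$ satisfy $\abs G\le1$ and have Lipschitz constant at most $2/\alpha$ in each variable. With $G$ evaluated at $a=r_i(t,x)$, $b=r_j(t,x)$, we have for $\tau\le T$,
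\begin{multline}\label{eq:average}
  \Bigl|\Ex\int_0^\tau\Bigl(\int G\lambda_{ij}\,d\mu_i-\int G\,S_{ij}(r_i,r_j)\,dx\Bigr)dt\Bigr|\\
  \le C\alpha+3\norm{\Lambda_{ij}}_\infty\Ex\int_0^\tau\Xi\,dt .
\end{multline}
\end{lemma}

\begin{proof}
We omit the indices of $\Lambda$, $P$, $Q$ and $S$, and write
\begin{equation*}
  \gamma=(1-(P+Q)b)^+,\qquad\Gamma=\ind{p>P,\ q>Q}-\gamma,\qquad w=v_i(a)-v_j(b).
\end{equation*}
Then $\lambda_{ij}=\Lambda\gamma+\Lambda\Gamma$, $S=a\Lambda\gamma$ and $\abs\Gamma\le1$. Recall that $\sigma/\alpha^2\le\alpha$ and $\ell\le C\sigma$.

\emph{Step 1: the mean part.} On a bounded gap of lane $i$, the density $\rho_i$ is constant and has integral $\ell$. Summing the oscillation of $G\Lambda\gamma$ over these gaps, we find
\begin{equation*}
  \Bigl|\int G\Lambda\gamma\,d\mu_i-\int G\Lambda\gamma\,\rho_i\,dx\Bigr|\le\frac C\alpha(\ell+\cV).
\end{equation*}
By \eqref{eq:weakBV}, this contributes at most $C\alpha$. Replacing $\rho_i$ by $r_i$ costs at most $\norm\Lambda_\infty\Xi$. It remains to estimate the contribution of $\int G\Lambda\Gamma\,d\mu_i$.

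\emph{Step 2: cutoffs.} Let $\zeta$ be continuous, equal to $1$ on $[0,2]$, to $0$ on $[3,\infty)$, and affine in between. Let $\vartheta$ be continuous, equal to $0$ on $[0,\alpha]$, to $1$ on $[2\alpha,1]$, and affine in between. Put
\begin{equation*}
  B=G\,\zeta(\rho_i)\,\vartheta(b)\,\frac{\Lambda w}{w^2+\alpha^2}.
\end{equation*}
By \eqref{eq:incentive}, $\abs B\le C$, the Lipschitz constant of $B$ as a function of $(t,x,\rho_i,b)$ is at most $C/\alpha$, and $\Lambda\alpha^2/(w^2+\alpha^2)\le L\alpha$. Hence
\begin{equation*}
  \abs{G\Lambda\Gamma-Bw\Gamma}\le L\alpha+\norm\Lambda_\infty\ind{\rho_i>2}+C\abs\Gamma\,\ind{\rho_i\le2,\ b<2\alpha}.
\end{equation*}
Let $D$ be an upper bound for $P$ and $Q$, and suppose that $b<2\alpha$. If $p,q>D$, then $\abs\Gamma=1-\gamma\le4D\alpha$. Otherwise the vehicle is within the distance $D\ell$ of an endpoint of a gap of lane $j$ that is longer than $\ell/(2\alpha)$. There are at most $2\alpha\abs J/\ell+2$ such gaps. So \eqref{eq:crowded} and \eqref{eq:count} give
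\begin{equation}\label{eq:cutoff}
  \int\abs{G\Lambda\Gamma-Bw\Gamma}\,d\mu_i\le C\alpha+2\norm\Lambda_\infty\Xi .
\end{equation}

\emph{Step 3: the corrector.} For $g\ge1$ and $0\le q\le g$ define
\begin{align*}
  X(q,g,P,Q)&=\int_0^q\Bigl(\ind{Q<\xi<g-P}-\Bigl(1-\frac{P+Q}g\Bigr)^+\Bigr)d\xi\\
  &=\min\bigl\{(q-Q)^+,(g-P-Q)^+\bigr\}-q\Bigl(1-\frac{P+Q}{g}\Bigr)^+ .
\end{align*}
This vanishes for $q=0$ and $q=g$, and we extend it by zero to $q\notin[0,g]$. Then $\abs X\le P+Q$, and $X$ is Lipschitz continuous in all four variables, with an absolute constant. Let
\begin{equation*}
  Y=\ell\int BX\,d\mu_i,\qquad g=p+q .
\end{equation*}
Only vehicles with $\rho_i\le3$ and $1\le g\le1/\alpha$ contribute, since $B=0$ otherwise. We have $\abs Y\le C\ell$.

Between lane changes, $Y/\ell^2$ is a sum of terms $BX$, one for each pair of a vehicle $x_k$ in lane $i$ and a bounded gap $[x'_m,x'_{m+1})$ in lane $j$. Here $q=(x_k-x'_m)/\ell$, $g=(x'_{m+1}-x'_m)/\ell$ and $b=\min\{1,1/g\}$. Each term is Lipschitz continuous in time. Its derivative is zero at almost all times at which $q\notin[0,g)$, $\rho_i>3$ or $g\notin[1,1/\alpha]$. Consider the remaining times. Let $d_k=\abs{r_i(x_{k+1})-r_i(x_k)}$, with $d_k=0$ for the front vehicle, and let $d'_m=\abs{r_j(x'_{m+1})-r_j(x'_m)}$. The equations of motion give
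\begin{equation*}
  \ell\dot q=w,\qquad
  \ell\bigl(|\dot\rho_i|+|\dot g|+|\dot b|+|\dot P|+|\dot Q|\bigr)\le C(d_k+d'_m).
\end{equation*}
We have $\partial_qX=\Gamma$ unless $q\in\{0,Q,g-P\}$. At almost every time at which $q$ takes one of these values, $\dot q$ equals $0$, $\dot Q$ or $\dot g-\dot P$, respectively. In all cases, therefore, $|\dot X-\Gamma\dot q|\le C(|\dot g|+|\dot P|+|\dot Q|)$ almost everywhere. It follows that
\begin{equation*}
  \Bigl|\ell\frac d{dt}(BX)-Bw\Gamma\Bigr|\le\frac C\alpha(\ell+d_k+d'_m).
\end{equation*}
By \eqref{eq:count}, each $m$ occurs for at most $C/\alpha$ vehicles. Multiplying by $\ell$ and summing, we get
\begin{equation*}
  \Bigl|\dot Y-\int Bw\Gamma\,d\mu_i\Bigr|\le C\Bigl(\frac\ell\alpha+\frac{\cV}{\alpha^2}\Bigr).
\end{equation*}

A lane change can alter the value of $BX$ only for the vehicle that jumps, for its follower in lane $i$, and for the vehicles of lane $i$ beside the at most three gaps of lane $j$ that are created or destroyed. By \eqref{eq:count}, at most $C/\alpha$ of these values are nonzero before or after the jump. Thus $Y$ changes by at most $C\ell^2/\alpha$. The total jump rate is at most $C/\ell$, so \eqref{eq:dynkin} and \eqref{eq:weakBV} yield
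\begin{equation*}
  \Bigl|\Ex\int_0^\tau\!\!\int Bw\Gamma\,d\mu_i\,dt\Bigr|\le C\Bigl(\frac\ell\alpha+\frac\sigma{\alpha^2}\Bigr)\le C\alpha .
\end{equation*}
Together with Step~1 and \eqref{eq:cutoff}, this proves the lemma.
\end{proof}

\begin{remark}\label{rem:bounded}
The proofs of Lemmas~\ref{lem:variation} and~\ref{lem:average} use only that the jump rates of the process are bounded. Thus \eqref{eq:average} holds for the functions $\lambda_{ij}$ and $S_{ij}$ built from any triple $(\Lambda_{ij},P_{ij},Q_{ij})$ as in Assumption~\ref{ass:main}, even if the process is driven by other bounded rates.
\end{remark}

\section{Truncated entropies}\label{sec:entropy}

In this section we consider one lane and drop its index. We fix a constant $c\in[\alpha,1-\alpha]$ and a smooth function $\test(t,x)>0$ with
\begin{equation}\label{eq:weight}
  \abs{\test_t},\abs{\test_x}\le\test/\eps,\qquad\abs{\test_{tx}},\abs{\test_{xx}}\le\test/\eps^2 .
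\end{equation}
A set $A\subset\R$ is \emph{admissible} if it is a finite, possibly empty, union of disjoint compact intervals $[x',x'']$ with $x'\le x''$. We write $\Pi(A)$ for the sum of $\test(x')+\test(x'')$ over these intervals.

\begin{definition}\label{def:truncated}
The truncated entropy is
\begin{equation*}
  \cE=\cE(c,\test)=\sup_{A\ \mathrm{admissible}}F(A),\qquad
  F(A)=\int_A\test\,(d\mu-c\,dx)-10\ell\,\Pi(A).
\end{equation*}
\end{definition}

Deleting an interval that contains no vehicle increases $F$. Since $10\ell/\eps<c$, so does shrinking an interval to the convex hull of its vehicles. Hence the supremum is a maximum over the finitely many sets whose endpoints are vehicles.

Let $A^*$ be the closure of the set $\{\rho>c\}=\{r>c\}$. It is admissible, and we put
\begin{equation*}
  \cR=\ell\,\Pi(A^*)+\frac\ell\eps\int_J\test\,dx .
\end{equation*}
We first show that, up to this remainder, $\cE$ is the Kru\v{z}kov entropy and obeys the entropy inequality between lane changes.

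\begin{lemma}\label{lem:flow}
We have
\begin{equation}\label{eq:compare}
  \int\test(\rho-c)^+dx-11\cR\le\cE\le\int\test(\rho-c)^+dx+\frac\ell\eps\int_J\test\,dx .
\end{equation}
Between lane changes, for almost all $t$,
\begin{equation}\label{eq:flow}
  \dot\cE\le\int_{\{\rho>c\}}\bigl((\rho-c)\test_t+(f(\rho)-f(c))\test_x\bigr)dx+\frac C\eps\cR .
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be a maximizer, and write $I(A)=\int_A\test(\rho-c)\,dx$. By \eqref{eq:quadrature},
\begin{equation*}
  I(A^*)-11\cR\le F(A^*)\le\cE\le I(A)-9\ell\,\Pi(A)+\frac\ell\eps\int_J\test\,dx .
\end{equation*}
Now $I(A^*)=\int\test(\rho-c)^+dx$ and $I(A^*)-I(A)=\int_{A\triangle A^*}\test\abs{\rho-c}dx$. This proves \eqref{eq:compare}, and also
\begin{equation}\label{eq:close}
  \int_{A\triangle A^*}\test\abs{\rho-c}dx+9\ell\,\Pi(A)\le12\cR .
\end{equation}

We claim that each component $[x',x'']$ of $A$ satisfies
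\begin{equation}\label{eq:endpoints}
  \rho(x')\ge c-11\ell/\eps,\qquad\rho(x'')\le c+11\ell/\eps .
\end{equation}
For a gap $[x_k,x_{k+1})$, let $m_k$ be the integral of $\test$ over the gap. The oscillation of $\test$ on the gap is at most $m_k/\eps$. Hence $\ell\test(x_k)$ and $\ell\test(x_{k+1})$ differ from $\rho(x_k)m_k$, and from each other, by at most $\ell m_k/\eps$. Suppose that $x''=x_k$. If $k=n$, then $\rho(x'')=0$. If $k<n$, extending the component to $x_{k+1}$ changes $F$ by at least
\begin{equation*}
  \ell\test(x_{k+1})-cm_k-10\ell\bigl(\test(x_{k+1})-\test(x_k)\bigr)\ge m_k\bigl(\rho(x_k)-c-11\ell/\eps\bigr).
\end{equation*}
(If two components merge, the change is larger by $19\ell\test(x_{k+1})$.) As $A$ is a maximizer, the second inequality in \eqref{eq:endpoints} follows. Next let $x'=x_k$. A component consisting of one point would contribute negatively to $F$, so $x''\ge x_{k+1}$. Moving $x'$ to $x_{k+1}$ changes $F$ by at least $m_k(c-\rho(x_k)-11\ell/\eps)$. This proves the claim.

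Between lane changes, $\cE$ is the maximum of finitely many $C^1$ functions of time. So for almost all $t$, $\dot\cE$ equals the derivative of $F(A)$, where $A$ is a maximizer at time $t$ whose endpoints move with the vehicles. Write $V=v(\rho)$. The penalty term contributes at most $C\ell\,\Pi(A)/\eps$. By \eqref{eq:endpoints} and the monotonicity of $v$,
\begin{equation*}
  -c\test(x'')V(x'')+c\test(x')V(x')\le-f(c)\int_{x'}^{x''}\test_x\,dx+\frac{C\ell}\eps\bigl(\test(x')+\test(x'')\bigr).
\end{equation*}
Therefore
\begin{equation*}
  \dot\cE\le\int_A(\test_t+V\test_x)\,d\mu-\int_A\bigl(c\test_t+f(c)\test_x\bigr)dx+\frac{C\ell}\eps\Pi(A).
\end{equation*}
Since $V$ is constant on each gap, \eqref{eq:weight} allows us to replace $d\mu$ by $\rho\,dx$, with an error of at most $C\ell\eps^{-2}\int_J\test\,dx+C\ell\,\Pi(A)/\eps$. As $\rho V=f(\rho)$, we obtain the integral in \eqref{eq:flow}, taken over $A$ instead of $A^*$. Its integrand is bounded by $C\test\abs{\rho-c}/\eps$, so \eqref{eq:close} concludes the proof.
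\end{proof}

The purpose of the truncation is the next lemma. It says that $\cE$ responds to a lane change according to the sign of $\rho-c$ in the surroundings, regardless of the disturbance caused by the lane change itself.

\begin{lemma}\label{lem:jump}
Let $W=[x-R,x+R]$, and let $r$ be the truncated density before the lane change. If a vehicle enters the lane at $x$, then
\begin{equation*}
  \Delta\cE\le\ell\test(x)\,\ind{\textstyle\sup_Wr>c-\delta}.
\end{equation*}
If the vehicle at $x$ leaves the lane, then
\begin{equation*}
  \Delta\cE\le-\ell\test(x)\,\ind{\textstyle\inf_Wr\ge c+\delta}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mu'=\mu\pm\ell\delta_x$ be the new measure, $F'$ the new functional, and $A'$ a maximizer of $F'$. Then
\begin{equation*}
  \Delta\cE\le F'(A')-F(A')=\pm\ell\test(x)\,\ind{x\in A'}.
\end{equation*}
Since $c<1$, it suffices to prove that $x\notin A'$ if $\rho\le c-\delta$ on $W$, and that $x\in A'$ if $\rho\ge c+\delta$ on $W$.

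Let $m=\min_W\test$. As $2R\le\eps$, we have $\test\le3m$ on $W$ and $\int_W\abs{\test_x}dx\le3m$. By \eqref{eq:quadrature}, every open or closed interval $I\subset W$ satisfies
\begin{equation*}
  \Bigl|\int_I\test\,(d\mu'-\rho\,dx)\Bigr|\le12\ell m .
\end{equation*}

Suppose that $\rho\le c-\delta$ on $W$, and that $x$ lies in a component of $A'$. If the component is contained in $W$, deleting it increases $F'$ by at least $20\ell m-12\ell m>0$. If not, it contains $[x-R,x]$ or $[x,x+R]$. Deleting the interior of that interval increases $F'$ by at least
\begin{equation}\label{eq:gain}
  \delta Rm-12\ell m-60\ell m=28\ell m>0 .
\end{equation}
Both cases contradict the choice of $A'$.

Suppose that $\rho\ge c+\delta$ on $W$, and that $x$ lies in a component of $\R\setminus A'$. If this component is contained in $W$, adding it to $A'$ increases $F'$ by at least $20\ell m-12\ell m$. If not, it contains $[x-R,x]$ or $[x,x+R]$, and adding that interval to $A'$ increases $F'$ by at least \eqref{eq:gain}. Again we have a contradiction.
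\end{proof}

\section{Infinitely many vehicles --- the continuum limit}\label{sec:limit}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:main} and \eqref{eq:initial} hold. Let $\rho=(\rho_1,\dots,\rho_N)$ be the densities of the multilane FtL model, and let $u$ be the entropy solution of \eqref{eq:system}, \eqref{eq:source} with initial data $u_0\in L^1(\R;[0,1]^N)$.

\textup{(i)} If $\norm{\rho(0)-u_0}\to0$ as $\ell\to0$, then $\Ex\norm{\rho(t)-u(t)}\to0$ for every $t\in[0,T]$.

\textup{(ii)} If $u_0\in BV$, then
\begin{equation}\label{eq:main}
  \Ex\norm{\rho(t)-u(t)}\le C_0\norm{\rho(0)-u_0}+C\sigma^\beta,\qquad\sqrt\sigma\le t\le T,
\end{equation}
where $\beta=1/6$ in general and $\beta=1/4$ if all $v_i\in C^2([0,1])$. The constant $C_0$ depends only on $N$, $T$, a bound for the jump rates, and the Lipschitz constant of $\cS$. If $\ell\abs{r(0)}_{BV}\le M\sqrt\sigma$, then \eqref{eq:main} holds for all $t\in[0,T]$.
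\end{theorem}

\begin{proof}
Part (i) follows from (ii) and \eqref{eq:stability} by approximating $u_0$ with $BV$ functions, because $C_0$ does not depend on $u_0$. In (ii) we may assume that $\ell$ is small, since the left-hand side is bounded. Below, $C_0$ denotes constants with the dependence stated in the theorem. We write $e(t)=\norm{\rho(t)-u(t)}$, and note that $\Xi\le e$ and $\norm{r-u}\le e$.

\emph{Step 1: doubling of variables.} Extend $u$ by $u(s)=u(0)$ for $s<0$ and $u(s)=u(T)$ for $s>T$. Then \eqref{eq:modulus} holds for all $s$. Let
\begin{equation*}
  \test=\omega(t-s)\,\omega(x-y),\qquad\omega(\xi)=\frac1{\pi\eps\cosh(\xi/\eps)} .
\end{equation*}
This function satisfies \eqref{eq:weight}, and $\iint\test\,dy\,ds=1$. Double integrals are always over $(s,y)\in\R^2$. For $\kappa\in[0,1]$ and $z\in[\alpha,2\alpha]$ put
\begin{equation*}
  c=c(\kappa,z)=(1-3\alpha)\kappa+z .
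\end{equation*}
Then $c\in[\alpha,1-\alpha]$ and $\abs{c-\kappa}\le2\alpha$. Denote the mean over $z\in[\alpha,2\alpha]$ by $\mean{\cdot}$, and define for $\varrho\ge0$,
\begin{gather*}
  \eta(\varrho,\kappa)=\mean{(\varrho-c)^+},\qquad\chi(\varrho,\kappa)=\mean{\ind{\varrho>c}},\\
  \psi_i(\varrho,\kappa)=\mean{\ind{\varrho>c}\bigl(f_i(\varrho)-f_i(c)\bigr)} .
\end{gather*}
Unless indicated otherwise, these are evaluated at $\varrho=\rho_i(t,x)$, $\kappa=u_i(s,y)$. They vanish for $x\notin J$, and $\chi(\rho_i,\kappa)=\chi(r_i,\kappa)$. With $\cE_i$ the truncated entropy of lane $i$, set
\begin{equation*}
  Z(t)=\sum_i\iint\mean{\cE_i\bigl(c(u_i(s,y),z),\test\bigr)}dy\,ds .
\end{equation*}
We shall apply \eqref{eq:dynkin} to $\cE_i$ for fixed $(s,y,z)$ and then integrate; we refer to this as \eqref{eq:dynkin} for $Z$.

By the coarea formula, $\mean{\Pi(A^*)}\le\alpha^{-1}\int\test\abs{\partial_xr_i}$ in lane $i$. The remainders $\cR_i$ of Lemma~\ref{lem:flow} therefore satisfy
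\begin{equation}\label{eq:remainder}
  \sum_i\iint\mean{\cR_i}dy\,ds\le\frac{\cV}\alpha+\frac{C\ell}\eps .
\end{equation}
From \eqref{eq:compare}, \eqref{eq:modulus} and $\abs{c-\kappa}\le2\eps$ we get
\begin{equation}\label{eq:Z}
  -C\eps-\frac{11\cV(t)}\alpha\le Z(t)-\sum_i\int(\rho_i-u_i)^+(t,x)\,dx\le C\eps .
\end{equation}

\emph{Step 2: the motion between lane changes.} We have $\sigma/(\alpha\eps)\le\alpha$ and $\ell/\eps^2\le C\alpha$. Thus \eqref{eq:flow}, \eqref{eq:remainder} and \eqref{eq:weakBV} give
\begin{equation}\label{eq:Zdot}
  \Ex\int_0^\tau\dot Z\,dt\le\Ex\sum_i\int_0^\tau\!\!\int_J\iint(\eta\test_t+\psi_i\test_x)\,dy\,ds\,dx\,dt+C\alpha .
\end{equation}
Fix $i$, $t$ and $x$, and hence $\varrho$. The function $\kappa\mapsto\eta(\varrho,\kappa)$ is convex and $C^1$, with derivative $-(1-3\alpha)\chi$. Let $\tilde\psi$ be its entropy flux. By Definition~\ref{def:entropy} and the continuity of $u$ in time,
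\begin{equation*}
  \partial_s\eta+\partial_y\tilde\psi\le-\chi\cS_i(u)+C\bigl(\alpha+\ind{s\notin[0,T]}\bigr)\bigl(\abs u+\abs{\partial_yu}\bigr)
\end{equation*}
on $\R^2$, with $C$ independent of $\varrho$. We test this with $\test$ and use $\test_s=-\test_t$, $\test_y=-\test_x$. The left-hand side becomes $\iint(\eta\test_t+\tilde\psi\test_x)\,dy\,ds$. After integration over $t\in[0,\tau]$ and $x\in J$, the last term contributes at most $C\eps$.

It remains to compare $\tilde\psi$ with $\psi_i$, as in \cite{BP}. We have
\begin{equation*}
  \partial_\kappa(\psi_i-\tilde\psi)=(1-3\alpha)\mean{\ind{\varrho>c}\bigl(f_i'(\kappa)-f_i'(c)\bigr)} .
\end{equation*}
If $v_i\in C^2([0,1])$, this is bounded by $C\alpha$. An integration by parts in $y$ then gives
\begin{equation*}
  \Bigl|\iint(\psi_i-\tilde\psi)\test_x\,dy\,ds\Bigr|\le C\alpha\iint\test\abs{\partial_yu}ds,
\end{equation*}
which contributes at most $C\alpha$. In the general case, fix $z$. The set of $\kappa$ with $\varrho>c$ is an interval, and on it the integrand has the primitive $(1-3\alpha)f_i(\kappa)-f_i(c)$, which is bounded by $C\alpha$. So $\psi_i-\tilde\psi$ differs from a constant by at most $C\alpha$, and the contribution is at most $C\alpha/\eps$. Put $\Theta=0$ if all $v_i\in C^2([0,1])$, and $\Theta=\alpha/\eps$ otherwise. Then \eqref{eq:Zdot} yields
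\begin{equation}\label{eq:motion}
  \Ex\int_0^\tau\dot Z\,dt\le-\Ex\sum_i\int_0^\tau\!\!\int_J\iint\chi\,\cS_i(u(s,y))\,\test\,dy\,ds\,dx\,dt+C(\eps+\Theta).
\end{equation}

\emph{Step 3: the lane changes.} Define
\begin{equation*}
  G_i(t,x,a)=\iint\chi(a,u_i(s,y))\,\test\,dy\,ds .
\end{equation*}
This function takes values in $[0,1]$ and has Lipschitz constant at most $1/\alpha$ in each variable. Let $o(x)=\sum_i\osc_{[x-R,x+R]}r_i$. For fixed $\kappa$, the level $c$ is uniformly distributed on an interval of length $\alpha$. Hence Lemma~\ref{lem:jump}, applied to lanes $i$ and $j$, gives
\begin{equation*}
  \frac1\ell\Delta_{ij}Z(x)\le G_j(t,x,r_j(x))-G_i(t,x,r_i(x))+2\min\Bigl\{1,\frac{\delta+o(x)}\alpha\Bigr\}.
\end{equation*}
By \eqref{eq:count}, a given point lies within the distance $R$ of at most $C/\delta$ vehicles that are not crowded. For the crowded ones we use \eqref{eq:crowded}. Thus
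\begin{equation*}
  \sum_{i\ne j}\int\lambda_{ij}\min\Bigl\{1,\frac{\delta+o}\alpha\Bigr\}d\mu_i\le C_0\Xi+\frac C\alpha\Bigl(\delta+\frac{\cV}\delta\Bigr).
\end{equation*}
By \eqref{eq:weakBV} and $\delta=\sqrt\sigma$, the last term contributes at most $C\sqrt\sigma/\alpha$. Now apply Lemma~\ref{lem:average} with $G=G_j(t,x,b)-G_i(t,x,a)$, and note that
\begin{equation*}
  \sum_{i\ne j}S_{ij}(r_i,r_j)(G_j-G_i)=\sum_iG_i\,\cS_i(r).
\end{equation*}
We find that the jump term in \eqref{eq:dynkin} for $Z$ is at most
\begin{equation}\label{eq:jumps}
  \Ex\sum_i\int_0^\tau\!\!\int_J\iint\chi\,\cS_i(r(t,x))\,\test\,dy\,ds\,dx\,dt
  +C_0\Ex\int_0^\tau e\,dt+C\Bigl(\alpha+\frac{\sqrt\sigma}\alpha\Bigr).
\end{equation}

\emph{Step 4: conclusion.} Since $0\le\chi\le1$ and $\cS$ is Lipschitz continuous, \eqref{eq:modulus} gives
\begin{equation*}
  \sum_i\int_J\iint\chi\,\bigl(\cS_i(r(t,x))-\cS_i(u(s,y))\bigr)\test\,dy\,ds\,dx\le C_0e(t)+C\eps .
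\end{equation*}
Adding \eqref{eq:motion} and \eqref{eq:jumps}, we obtain
\begin{equation*}
  \Ex Z(\tau)\le Z(0)+C_0\int_0^\tau\Ex e\,dt+C\Bigl(\eps+\Theta+\frac{\sqrt\sigma}\alpha\Bigr).
\end{equation*}
The total mass of $u$ is constant, and that of $\rho$ varies by at most $N\ell$. Therefore
\begin{equation*}
  e(\tau)\le2\sum_i\int(\rho_i-u_i)^+(\tau,x)\,dx+e(0)+N\ell .
\end{equation*}
We combine the last two inequalities with \eqref{eq:Z}. Gronwall's inequality and \eqref{eq:weakBV} then give
\begin{equation*}
  \Ex e(\tau)\le C_0e(0)+C\Bigl(\eps+\Theta+\frac{\sqrt\sigma+\Ex\cV(\tau)}\alpha\Bigr).
\end{equation*}
By Lemma~\ref{lem:variation}, $\Ex\cV(\tau)\le C\sqrt\sigma$ for the times stated in the theorem. Choose $\alpha=\eps=\sigma^{1/4}$ in the $C^2$ case, and $\alpha=\sigma^{1/3}$, $\eps=\sigma^{1/6}$ in the general case.
\end{proof}

The usual way to place the vehicles in lane $i$ is to start at the left end of the support of $u_{i,0}$, and to put a new vehicle each time the mass $\ell$ has been passed.

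\begin{corollary}\label{cor:rate}
Let Assumption~\ref{ass:main} hold, with $v_i\in C^2([0,1])$ and $v_i'<0$. Let $u_0\in BV(\R;[0,1]^N)$ have compact support, and place the vehicles as above. Then
\begin{equation*}
  \sup_{0\le t\le T}\Ex\norm{\rho(t)-u(t)}\le C\ell^{1/8}.
\end{equation*}
In particular, this holds for the model \eqref{eq:system}, \eqref{eq:HRsource} of Holden and Risebro and for its variant \eqref{eq:safe}, with the rules of Section~\ref{subsec:example}.
\end{corollary}

\begin{proof}
Here $\sigma\le C\sqrt\ell$. On each bounded gap, $\rho_i(0)$ is the mean of $u_{i,0}$, so $\abs{r(0)}_{BV}\le\abs{u_0}_{BV}$. On a gap of length $d$, the $L^1$ error is at most $\min\{2\ell,d\osc u_{i,0}\}\le(2\ell d\osc u_{i,0})^{1/2}$. The mass ahead of the front vehicle is less than $\ell$. By the Cauchy--Schwarz inequality, $\norm{\rho(0)-u_0}\le C\sqrt\ell$. Now apply Theorem~\ref{thm:main}.
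\end{proof}

In \cite{PHP}, a driver changes lane if he could drive faster behind the new leader, and if the distances to the new leader and the new follower are safe. The critical lead distance is then unbounded, so Assumption~\ref{ass:main} does not hold. For identical lanes we can still identify the limit, when each driver checks these criteria at random times with frequency $\nu$.

\begin{corollary}\label{cor:PHP}
Let $v_1=\dots=v_N=v$ be as in Assumption~\ref{ass:main}. Replace \eqref{eq:rate} by
\begin{equation*}
  \lambda_{ij}=\nu\,\ind{v(1/p)>v(a),\ p>1,\ q>1}
\end{equation*}
for adjacent lanes, and by zero otherwise. Assume \eqref{eq:initial}, $\rho_i(0)\le1$, and $\norm{\rho(0)-u_0}\to0$. Then $\Ex\norm{\rho(t)-u(t)}\to0$ for every $t\in[0,T]$, where $u$ is the entropy solution of \eqref{eq:system} with
\begin{equation*}
  S_{ij}(u_i,u_j)=\nu\,(u_i-u_j-u_iu_j)^+,\qquad\abs{i-j}=1 .
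\end{equation*}
\end{corollary}

\begin{proof}
We have $\Xi=0$ and $\lambda_{ij}=\nu\ind{p>1/a,\ q>1}$. The flow $S_{ij}$ is Lipschitz continuous and vanishes for $a=0$ and for $b=1$. Apart from these properties of $S_{ij}$ and the boundedness of the rates, the proof of Theorem~\ref{thm:main} uses the lane changing rule only through \eqref{eq:average}.

Let $0<\theta<1/2$, and let $h\colon[0,1]\to[0,1]$ be Lipschitz continuous, with $h=0$ on $[0,\theta]$ and $h=1$ on $[2\theta,1]$. Let $w_\theta>0$ be the minimum of $v(b)-v(a)$ over $a-b\ge\theta^2/2$. If $a\ge\theta$, and if $\lambda_{ij}>0$ or $S_{ij}(a,b)>0$, then $b<a/(1+a)$, and so $a-b\ge\theta^2/2$. Hence $h(a)\lambda_{ij}$ and $h(a)S_{ij}$ are the rate and the flow of the triple
\begin{equation*}
  \Lambda=\nu h(a)\min\Bigl\{1,\frac{(v(b)-v(a))^+}{w_\theta}\Bigr\},\qquad P=\frac1{\max\{a,\theta\}},\qquad Q=1,
\end{equation*}
which satisfies Assumption~\ref{ass:main}. The vehicles with $a\le2\theta$ have total mass at most $2\theta\abs J+\ell$ in each lane, and $S_{ij}\le2\nu\theta$ for $a\le2\theta$. By Remark~\ref{rem:bounded}, \eqref{eq:average} therefore holds with the right-hand side $C\theta+C_\theta\alpha$. For $u_0\in BV$ we obtain \eqref{eq:main} with the error term $C\theta+C_\theta\sigma^{1/6}$, where $C$ and $C_0$ do not depend on $\theta$. Let $\ell\to0$, then $\theta\to0$, and finally approximate a general $u_0$ as before.
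\end{proof}

\subsection{Two examples}\label{subsec:counter}
Theorem~\ref{thm:main} fails without the condition \eqref{eq:incentive}. Take two lanes with $v_1=v_2$, $\Lambda_{12}(a,b)=1-b$, $\Lambda_{21}=0$ and $P_{12}=Q_{12}=1$. Let $u_{1,0}=u_{2,0}=\frac14\mathbf 1_{[0,1]}$, and use the same initial positions in both lanes. The vehicles drive side by side forever, and no lane change takes place. In the solution of \eqref{eq:system}, \eqref{eq:source}, however, the mass in lane $2$ increases at the initial rate $3/32$.

The theorem also fails if a velocity function is only nonincreasing. Take $v_1(u)=\min\{1,2(1-u)\}$ and $v_2(u)=3(1-u)$. Let $\Lambda_{12}(a,b)=(v_2(b)-v_1(a))^+$, $\Lambda_{21}=0$ and $P_{12}=Q_{12}=0$. Initially, let lane $2$ be empty, and let lane $1$ contain vehicles with spacing $2\ell$ on $[0,1]$. All vehicles in lane $1$ move with speed $1$, so $\rho_1$ takes only the values $\frac12,\frac14,\frac16,\dots$ and $0$. On the other hand, $u_2\le\frac13$ for small $t$, and hence $1\le\Lambda_{12}(u_1,u_2)\le2$. It follows that $\frac12e^{-2t}\le u_1\le\frac12e^{-t}$ on $[t,1+t]$. For small $t>0$ these values lie strictly between $\frac14$ and $\frac12$, so $\rho_1(t)$ does not converge to $u_1(t)$ in $L^1$.

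\end{document}
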